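\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\db}{\bar d}

\begin{document}

\title{Relative pressure and the relative Bernoulli property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countably infinite amenable group, $(Y,\nu)$ a $G$-system and $\varphi$ a potential on $Y\times A^G$, with $A$ finite. We prove that the relative pressure is Fr\'echet differentiable at $\varphi$, in the norm of summable oscillations, if and only if $\varphi$ has a unique relative equilibrium measure and this measure is a factor of the base and an i.i.d.\ field. For free measures over an ergodic base, this is Thouvenot's relative Bernoulli property. This answers a question of Austin. For a unique relative equilibrium measure, the defect of differentiability agrees, up to a factor $2$, with the $\db$-distance to such factors. As applications, we treat Ising models with signed random couplings, compute the defect for the Mattis model, and show that the joint law of couplings and spins of the Gaussian Edwards--Anderson model is Bernoulli at every temperature.
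\end{abstract}

\maketitle

\section{Introduction}

An equilibrium measure is unique exactly when the pressure is differentiable in every direction. In most examples a unique equilibrium measure is also Bernoulli, and one would like to read this from the pressure too. We study this question in the \emph{relative} setting, where spins $x$ are in equilibrium with a stationary environment $y$ whose law is prescribed. Random subshifts, lattice models with quenched disorder and hidden fields conditioned on observations are of this form. The appropriate Bernoulli property is then that the system splits as the product of the environment and a Bernoulli shift.

The relative pressure and its variational principle are due to Ledrappier and Walters \cite{LW}. Uniqueness of relative equilibrium measures for H\"older potentials on expanding fibres goes back to Denker and Gordin \cite{DG}. Thouvenot \cite{Th} proved that an extension of $\Z$-systems splits if and only if it is \emph{relatively finitely determined}, and Danilenko and Park \cite{DP} carried his theory to amenable groups. Without an environment, lattice equilibrium measures are known to be Bernoulli at high temperature \cite{Le} and in monotone models (see \cite{HJL}).

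The closest work is that of Austin \cite{A2}, who relates the Bernoulli property of a unique equilibrium measure to differentiability of the pressure. In \cite[Question 8.5]{A2} he asks whether his theorem generalizes to a criterion for relative Bernoullicity in terms of the relative pressure, and he expresses interest in new natural examples. We give such a criterion and three families of examples. The idea of the criterion, and the case where $Y$ is a point, should be credited to \cite{A2}. We have been able to consult only the section of that paper which contains the question, so we do not compare formulations, and we use none of its results.

We now fix notation. Let $G$ be a countably infinite amenable group with identity $e$ and left F\o lner sequence $(F_n)$. It acts on $A^G$ by $(gx)_{g'}=x_{g'g}$. Let $G$ also act on a standard probability space $(Y,\nu)$, preserving $\nu$. For a finite set $A$, let $\cM(A)$ be the set of invariant probability measures on $Y\times A^G$ with first marginal $\nu$. The space of potentials is $\cC=L^1(\nu;C(A^G))$, so unbounded disorder is allowed. We give $\cM(A)$ the compact metrizable topology defined by integration against $\cC$. The \emph{relative entropy} and \emph{relative pressure} are
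\[
 h(\mu)=\lim_{n\to\infty}\frac{H_\mu(x_{F_n}\mid y)}{|F_n|},\qquad
 P(\varphi)=\max_{\mu\in\cM(A)}\Big\{h(\mu)+\int\varphi\,d\mu\Big\},
\]
and the maximizers are the \emph{relative equilibrium measures} of $\varphi$. For $\mu,\mu'\in\cM(A)$, let $\db(\mu,\mu')$ be the minimum of $\rho(x_e\ne x'_e)$ over all $\rho\in\cM(A\times A)$ with marginals $\mu$ and $\mu'$.

A \emph{label field} is a family $(u_g)_{g\in G}$ of independent uniform variables in $[0,1]$, independent of all data introduced before it.

\begin{definition}
A measure $\mu\in\cM(A)$ is a \emph{relative factor of i.i.d.}\ if it is the law of $(y,\Phi(y,u))$, where $y$ has law $\nu$, $u$ is a label field and $\Phi$ is measurable and equivariant. We write $\cF$ for the set of these measures. We call $\mu$ \emph{relatively Bernoulli} if $(Y\times A^G,\mu)$ is isomorphic to the product of $(Y,\nu)$ and a (possibly trivial) Bernoulli shift, by a map that preserves $y$.
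\end{definition}

For $f\in\cC$, let $\osc_g f$ be the essential supremum over $y$ of the largest change in $f(y,x)$ caused by changing only $x_g$. Put $\|f\|=\sum_g\osc_g f$.

\begin{definition}
$P$ is \emph{Fr\'echet differentiable} at $\varphi$ if there is a linear functional $L$ on $\{f:\|f\|<\infty\}$ such that $P(\varphi+f)=P(\varphi)+L(f)+o(\|f\|)$ as $\|f\|\to0$. The \emph{defect} of $P$ at $\varphi$ is
\[
 \Delta(\varphi)=\lim_{t\downarrow0}\ \sup_{\|f\|\le1}\frac{P(\varphi+tf)+P(\varphi-tf)-2P(\varphi)}{t}.
\]
\end{definition}

The limit exists by convexity. Our main result is the following.

\begin{theoremA}
Let $\varphi\in\cC$.
\begin{enumerate}
\item[(a)] $P$ is Fr\'echet differentiable at $\varphi$ if and only if $\Delta(\varphi)=0$, if and only if $\varphi$ has a unique relative equilibrium measure and this measure belongs to $\cF$.
\item[(b)] If $\mu$ is the unique relative equilibrium measure of $\varphi$, then
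\[
 \db(\mu,\cF)\le\Delta(\varphi)\le2\,\db(\mu,\cF).
\]
\item[(c)] Suppose in addition that $\nu$ is ergodic and that $G$ acts essentially freely on $(Y\times A^G,\mu)$. Then $\mu$ is relatively Bernoulli if and only if $P$ is Fr\'echet differentiable at $\varphi$.
\end{enumerate}
\end{theoremA}

\begin{rem}
The base need not be free. Nothing is lost by assuming in (c) that $\mu$ is free, since a relatively Bernoulli measure is free unless $x$ is a function of $y$. If $Y$ is compact and the action is continuous, as in \cite{A2}, it suffices to use continuous perturbations $f$ (Remark \ref{cont}).
\end{rem}

Next we consider Ising models in a random environment. Let $A=\{-1,1\}$ and
\begin{equation}\label{ising}
 \varphi(y,x)=b(y)x_e+\frac12\sum_{g\in G}J_{e,g}(y)x_ex_g .
\end{equation}
Here $J(y)$ is a real symmetric matrix with $J_{g,g'}(ly)=J_{gl,g'l}(y)$ for all $l\in G$, and $|b|+\sum_g|J_{e,g}|$ is integrable.

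\begin{theoremB}
\textup{(i)} Suppose there are $c\in\R$ and $\theta\in[0,1)$ such that, almost surely, $c|w|^2\le\langle w,Jw\rangle\le(c+\theta)|w|^2$ for all finitely supported $w$. Then
\[
 P(\varphi+f)+P(\varphi-f)-2P(\varphi)\le\frac{\|f\|^2}{4(1-\theta)} .
\]
Hence the relative equilibrium measure is unique and lies in $\cF$. It is relatively Bernoulli whenever $\nu$ is free and ergodic.

\textup{(ii)} \textup{(Mattis model.)} Let $G=\Z^d$ with $d\ge2$, let $\beta>0$, and let $(\xi_v)$ be independent fair signs. Put $b=0$, $J_{v,w}=\beta\xi_v\xi_w$ for nearest neighbours and $J_{v,w}=0$ otherwise, and let $\nu$ be the law of $J$. Then $\varphi$ has a unique relative equilibrium measure $\mu$, and
\[
 \Delta(\varphi)=2\,\db(\mu,\cF)=m^*(\beta),
\]
where $m^*$ is the spontaneous magnetization of the Ising ferromagnet. Thus $\mu$ is relatively Bernoulli if and only if $\beta\le\beta_c$.
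\end{theoremB}

Part (i) places no restriction on the signs of the couplings, the size of $\sum_g|J_{e,g}|$, or the dependence within the environment. The spectral condition comes from the study of log-Sobolev and Poincar\'e inequalities \cite{BB,EKZ}. Part (ii) shows that the constant $2$ in Theorem A is optimal. It also shows that uniqueness does not imply the relative Bernoulli property, even for nearest neighbour potentials.

In our last example the roles of spins and environment are exchanged, and there is no restriction on the temperature.

\begin{theoremC}
Let $\nu$ be the i.i.d.\ standard Gaussian measure on $Y=(\R^m)^G$, and let $\varphi(y,x)=\varphi_0(x)+\langle y_e,v(x)\rangle$, where $\varphi_0\colon A^G\to\R$ and $v\colon A^G\to\R^m$ depend on finitely many coordinates. Let $\mu$ be any relative equilibrium measure of $\varphi$, with spin marginal $\lambda$. Then $\mu$ is the law of $(\Phi(x,u),x)$, where $x$ has law $\lambda$, $u$ is a label field and $\Phi$ is measurable and equivariant.

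For the Edwards--Anderson model, given by $G=\Z^d$, $A=\{-1,1\}$ and $\varphi(y,x)=\beta\sum_{i=1}^d y_{0,i}\,x_0x_{e_i}$, the measure $\lambda$ is i.i.d.\ and $\mu$ is relatively Bernoulli over $\lambda$. In particular $\mu$ is Bernoulli for every $d$ and every $\beta$.
\end{theoremC}

Joint laws of disorder and spins need not be Gibbsian in the usual sense (see \cite{Ku}), so the classical criteria for the Bernoulli property are not directly available here. We do not determine for which $\beta$ the Edwards--Anderson spins are relatively Bernoulli over the couplings. By Theorem A, this is a question about $\Delta$.

Both directions of Theorem A rest on the next statement. It is a relative form of the copying arguments of Ornstein theory \cite{O,Th}, and it requires neither freeness nor ergodicity. For $\rho\in\cM(A\times B)$ we write $\rho_A\in\cM(A)$ and $\rho_B\in\cM(B)$ for the marginals.

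\begin{theoremD}
Let $\rho\in\cM(A\times B)$, let $U$ be a neighbourhood of $\rho$, and let $\varepsilon>0$. There are a neighbourhood $V$ of $\rho_A$, a number $\delta>0$ and a measurable equivariant map $\Psi$ with the following property. If $(y,a)$ has law $\alpha\in V$, with $h(\alpha)>h(\rho_A)-\delta$, and $u$ is a label field, then the law $\rho'$ of $(y,a,\Psi(y,a,u))$ satisfies
\[
 \rho'\in U\qquad\text{and}\qquad h(\rho'_B)>h(\rho_B)-\varepsilon .
\]
\end{theoremD}

Background on concentration of measure and on optimal transport can be found in \cite{Led} and \cite{Vi}.

\section{Proof of Theorem D}

We use two standard facts about finite valued processes $a,b$ that are jointly stationary with an arbitrary $z$:
\begin{equation}\label{ent}
 h(a\mid z)=\inf_F\frac{H(a_F\mid z)}{|F|},\qquad h(a,b\mid z)=h(a\mid z)+h(b\mid a,z).
\end{equation}
The infimum is over nonempty finite sets. The first identity follows from Shearer's inequality, and the second is the Abramov--Rokhlin formula \cite{WZ}. By the first, $\rho\mapsto h_\rho(a\mid b,y)$ is the infimum of the continuous functions $H_\rho(a_F\mid b_{F'},\mathcal Q)/|F|$, where $F'$ is finite and $\mathcal Q$ is a finite partition of $Y$. So it is upper semicontinuous. In particular $h$ is upper semicontinuous, and relative equilibrium measures exist.

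Let $\omega$ be a label field. By \cite{OW1}, the orbit relation of a free action of $G$ is an increasing union of equivalence relations with finite classes. This gives partitions $\Pi_k(\omega)$ of $G$ into finite \emph{tiles} such that
\begin{itemize}
\item $\Pi_k(g\omega)=\Pi_k(\omega)g^{-1}$ and $\Pi_k$ refines $\Pi_{k+1}$;
\item the tile $T_k\in\Pi_k$ containing $e$ increases to $G$ almost surely.
\end{itemize}
If $(\zeta_g)$ is an integrable process that is jointly stationary with $\omega$, then
\begin{equation}\label{avg}
 \E\Big[\frac1{|T_k|}\sum_{g\in T_k}\zeta_g\Big]=\E\,\zeta_e .
\end{equation}
Indeed, by stationarity the term indexed by $g$ has expectation $\E[1_{\{g^{-1}\in T_k\}}\zeta_e/|T_k|]$, and these sum to $\E\zeta_e$.

Suppose that $z$ is stationary and independent of $\omega$, and that a law $p_T$ on $B^T$ is prescribed for each tile $T\in\Pi_k$, measurably and equivariantly in $(z,\omega)$. We can then \emph{sample $b$ on the tiles}, so that given $(z,\omega)$ the blocks $b_T$ are independent with laws $p_T$. To do this equivariantly, order each tile by $\omega$ and use a second label at its first site. Finitely or countably many label fields can be encoded in one. For finite $B$ we have
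\begin{equation}\label{tile}
 h(b\mid z,\omega)\ge\E\,\frac{H(p_{T_k})}{|T_k|}.
\end{equation}
To see this, note that $H(b_{F_n}\mid z,\omega)\ge\E\sum_{T\subset F_n}H(p_T)$. Share each $H(p_T)$ equally among the sites of $T$. By the F\o lner property, the expected proportion of sites of $F_n$ whose tile is not contained in $F_n$ tends to $0$, and (\ref{tile}) follows.

We now prove the theorem. By upper semicontinuity we may assume that $U$ is open and that
\begin{equation}\label{usc}
 h_{\rho'}(a\mid b,y)<h_\rho(a\mid b,y)+\varepsilon/3\qquad\text{for all }\rho'\in U.
\end{equation}
Let $\kappa_T(\cdot\mid y,a_T)$ be the conditional law of $b_T$ given $(y,a_T)$ under $\rho$. We take it to be uniform when $a_T$ has conditional probability zero given $y$. If $(y,a)$ has law $\alpha$, sample $b$ on the tiles of $\Pi_k$ with these laws, and let $K_k\alpha$ be the law of $(y,a,b)$.

On the event $W\subset T_k$, the triple $(y,a_W,b_W)$ constructed from $\alpha=\rho_A$ has the same law as under $\rho$. Hence $K_k\rho_A\to\rho$. Fix $k$ with $K_k\rho_A\in U$, and let $\Psi$ be the corresponding sampling map.

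For a potential $f$ on $Y\times(A\times B)^G$, the function $\E[f(y,a,b)\mid y,a]$ belongs to $\cC$. Indeed it is continuous in $a$ for each fixed $\omega$, and dominated convergence applies. Thus $K_k$ is continuous. In the same way
\[
 \vartheta(y,a)=\E\,\frac{H(\kappa_{T_k}(\cdot\mid y,a_{T_k}))}{|T_k|},
\]
where the expectation is over $\omega$, belongs to $\cC$. By (\ref{ent}),
\[
 \int\vartheta\,d\rho_A=\E\,\frac{H_\rho(b_{T_k}\mid a_{T_k},y)}{|T_k|}\ge h_\rho(b\mid a,y).
\]
Choose $V$ so that every $\alpha\in V$ satisfies $K_k\alpha\in U$ and $\int\vartheta\,d\alpha>h_\rho(b\mid a,y)-\varepsilon/3$, and put $\delta=\varepsilon/3$. For $\alpha$ as in the statement and $\rho'=K_k\alpha$, it follows from (\ref{ent}), (\ref{tile}) and (\ref{usc}) that
\begin{align*}
 h(\rho'_B)&=h(\alpha)+h_{\rho'}(b\mid a,y)-h_{\rho'}(a\mid b,y)\\
 &\ge h(\alpha)+\int\vartheta\,d\alpha-h_{\rho'}(a\mid b,y)\\
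 &>h(\rho_A)+h_\rho(b\mid a,y)-h_\rho(a\mid b,y)-\varepsilon=h(\rho_B)-\varepsilon.
\end{align*}
This proves Theorem D.\qed

\section{Main result}

Let $\mu^y_F$ be the conditional law of $x_F$ given $y$, and let $\db_F$ be the transport distance for the normalized Hamming metric on $A^F$. The first proposition is a relative form of Kantorovich duality.

\begin{proposition}\label{dual}
For $\mu,\mu'\in\cM(A)$,
\[
 \db(\mu,\mu')=\sup_{\|f\|\le1}\int f\,d(\mu-\mu')=\sup_F\int\db_F(\mu^y_F,\mu'^{\,y}_F)\,d\nu .
\]
In particular $\db$ is a metric.
\end{proposition}

\begin{proof}
Since $f(y,\cdot)$ is continuous, $|f(y,x)-f(y,x')|\le\sum_g1_{\{x_g\ne x'_g\}}\osc_gf$. Integrating against a joining shows that the first quantity is at least the second.

By Kantorovich duality, $\db_F(p,q)$ is the maximum of $\int w\,d(p-q)$ over the finitely many vertices $w$ of the polytope of $1$-Lipschitz functions on $A^F$ that vanish at a fixed point. Choose a maximizer $w_y$ for $(\mu^y_F,\mu'^{\,y}_F)$, measurably in $y$. Then $f(y,x)=w_y(x_F)$ has $\|f\|\le1$, so the second quantity is at least the third.

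Finally, couple $\mu^y_{F_n}$ and $\mu'^{\,y}_{F_n}$ optimally, and extend this to a coupling of $\mu$ and $\mu'$ over $y$. Average its images under $g\in F_n$. Any limit point of these averages is invariant and has marginals $\mu$ and $\mu'$, and under it the probability that $x_e\neq x'_e$ is at most the third quantity.
\end{proof}

Fix $\varphi\in\cC$ and let
\[
 \cE_\delta=\Big\{\mu\in\cM(A):h(\mu)+\int\varphi\,d\mu\ge P(\varphi)-\delta\Big\}.
\]
The next proposition is \v Smulian's differentiability criterion in our setting.

\begin{proposition}\label{smul}
$\Delta(\varphi)=\lim_{\delta\downarrow0}\diam_{\db}\cE_\delta$. Moreover, $P$ is Fr\'echet differentiable at $\varphi$ if and only if $\Delta(\varphi)=0$.
\end{proposition}

\begin{proof}
Let $\|f\|\le1$ and $D_t(f)=P(\varphi+tf)+P(\varphi-tf)-2P(\varphi)$. For $\mu,\mu'\in\cE_\delta$ we have $D_t(f)\ge t\int f\,d(\mu-\mu')-2\delta$. By Proposition \ref{dual}, $\sup_fD_t(f)/t\ge\diam\cE_\delta-2\delta/t$. Let $\delta\to0$ and then $t\to0$ to get one inequality.

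For the other, let $\mu$ and $\mu_\pm$ be relative equilibrium measures of $\varphi$ and $\varphi\pm tf$. Since $|\int f\,d(\mu-\mu_\pm)|\le1$, comparison with $\mu$ gives $\mu_\pm\in\cE_t$. Hence
\[
 D_t(f)\le t\int f\,d(\mu_+-\mu_-)\le t\diam\cE_t .
\]

Differentiability clearly implies $\Delta(\varphi)=0$. Conversely, the remainder $R(f)=P(\varphi+f)-P(\varphi)-\int f\,d\mu$ is nonnegative. So if $\Delta(\varphi)=0$, then $R(f)\le R(f)+R(-f)=o(\|f\|)$.
\end{proof}

\begin{rem}\label{cont}
Suppose $Y$ is compact and metrizable. In the proof of Proposition \ref{dual}, the indicators of the sets $\{y:w_y=w\}$ can be approximated in $L^1(\nu)$ by a continuous partition of unity. So both propositions remain true if $f$ is required to be continuous.
\end{rem}

\begin{proposition}\label{fd}
Let $\mu\in\cM(A)$ and $r>\db(\mu,\cF)$. There are $\eta\in\cF$, a neighbourhood $V$ of $\mu$ and $\delta>0$ such that
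\[
 \mu'\in V,\quad h(\mu')>h(\mu)-\delta\quad\Longrightarrow\quad\db(\mu',\eta)<r .
\]
\end{proposition}

\begin{proof}
By the choice of $r$, there is a stationary triple $(y,x,u)$ such that $(y,x)$ has law $\mu$, $u$ is i.i.d.\ uniform and independent of $y$, and $\PP(x_e\ne\Phi(y,u)_e)<r$ for some equivariant $\Phi$. Put $b_g=\lfloor Nu_g\rfloor\in B=\{0,\dots,N-1\}$. For large $N$ and a large finite set $W$, we can approximate $\Phi(y,u)_e$ by a measurable function $\psi(y,b_W)$ so that
\[
 \rho\big(x_e\ne\psi(y,b_W)\big)<r'<r,
\]
where $\rho$ is the law of $(y,x,b)$. This inequality defines an open neighbourhood $U$ of $\rho$. Let $\eta\in\cF$ be the image of $\rho_B$ under the equivariant map determined by $\psi$.

Choose $\varepsilon$ with $r'+|W|\sqrt{\varepsilon/2}<r$, and take $V$ and $\delta$ from Theorem D. For $\mu'$ as in the statement we obtain $\rho'\in U$ with $\rho'_A=\mu'$ and $h(\rho'_B)>\log N-\varepsilon$. By (\ref{ent}), for every $F$ the conditional law of $b_F$ given $y$ under $\rho'$ has mean Kullback--Leibler divergence less than $\varepsilon|F|$ from the uniform law.

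Marton's inequality \cite{Ma} states that $\db_F(p,q)^2\le D(p\|q)/(2|F|)$ when $q$ is a product measure. Together with Proposition \ref{dual} it gives $\db(\rho'_B,\rho_B)\le\sqrt{\varepsilon/2}$. The image of $\rho'_B$ under the map determined by $\psi$ is therefore within $|W|\sqrt{\varepsilon/2}$ of $\eta$. It is also within $r'$ of $\mu'$, because $\rho'\in U$.
\end{proof}

\emph{Proof of Theorem A.} We start with (b). Apply Theorem D with a one letter first alphabet and $\rho=\mu$. This gives measures in $\cF$ arbitrarily close to $\mu$, with relative entropy greater than $h(\mu)-\varepsilon$. So $\cF$ meets every $\cE_\delta$, and Proposition \ref{smul} gives $\db(\mu,\cF)\le\Delta(\varphi)$.

The sets $\cE_\delta$ are compact and, by uniqueness, decrease to $\{\mu\}$. Hence, as $\delta\to0$, their elements converge uniformly to $\mu$, and their relative entropies converge uniformly to $h(\mu)$. By Proposition \ref{fd}, for each $r>\db(\mu,\cF)$ some $\cE_\delta$ lies in a $\db$-ball of radius $r$. Thus $\Delta(\varphi)\le2\,\db(\mu,\cF)$.

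We turn to (a). By (b) and Proposition \ref{smul}, it remains to show that $\Delta(\varphi)=0$ implies the last condition. Since $\diam\cE_\delta\to0$, there is only one relative equilibrium measure $\mu$.

Let $u^1,u^2,\dots$ be independent label fields. We construct equivariant functions $x^n$ of $(y,u^1,\dots,u^n)$ such that the law $\mu_n$ of $(y,x^n)$ satisfies $\db(\mu_n,\mu)<2^{1-n}$. Let $x^0$ be constant. Given $x^n$, take a joining $\rho$ of $\mu_n$ and $\mu$ with disagreement probability less than $2^{1-n}$, and take $\delta>0$ with $\diam\cE_\delta<2^{-n}$. Apply Theorem D to $\rho$, with $\alpha=\mu_n$ and with $U$ and $\varepsilon$ small enough. It gives $x^{n+1}=\Psi(y,x^n,u^{n+1})$ such that
\[
 \PP(x^{n+1}_e\ne x^n_e)<2^{1-n}\qquad\text{and}\qquad\mu_{n+1}\in\cE_\delta .
\]
Then $\db(\mu_{n+1},\mu)<2^{-n}$, as required. By the Borel--Cantelli lemma, each coordinate of $x^n$ is eventually constant. The limit is an equivariant function of $y$ and the labels, and its joint law with $y$ is $\mu$. So $\mu\in\cF$.

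For (c), note that relatively Bernoulli measures belong to $\cF$. We must show that, conversely, a free $\mu\in\cF$ over an ergodic base is relatively Bernoulli. Such a $\mu$ is ergodic. Write $X=(Y\times A^G,\mu)$.

\emph{Case 1: the base is free.} Suppose first that $G=\Z$. Proposition \ref{fd}, applied with $r$ arbitrarily small, shows that any $\mu'\in\cM(A)$ close enough to $\mu$ in distribution and in relative entropy is $\db$-close to $\mu$. That is, $\mu$ is relatively finitely determined. Thouvenot's theorem (\cite{Th}; see also \cite{Ki} and \cite[Part II]{A1}) states that an ergodic extension with this property is relatively Bernoulli.

For general $G$ we transfer this by orbit equivalence, as in \cite{RW,DP}. By \cite{OW1} there is an ergodic automorphism $S$ of $(Y,\nu)$ with the same orbits as $G$. Write $S^ny=c(n,y)y$. For almost every $y$, the map $n\mapsto c(n,y)$ is a bijection from $\Z$ to $G$. Reindexing by this bijection identifies stationary $G$-processes over $Y$ with stationary $\Z$-processes over $(Y,S)$. It respects equivariant maps over $Y$, and it takes i.i.d.\ fields independent of $y$ to i.i.d.\ sequences independent of $y$, and conversely. So the result for $\Z$ gives the result for $G$.

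\emph{Case 2: $h(\mu)=0$.} Let $B_1$ be a nontrivial Bernoulli shift. By Case 1, $X\times B_1$ is relatively Bernoulli over $Y\times B_1$. Its relative entropy is zero, so $x$ is a function of $y$ and the $B_1$ coordinate. That coordinate is independent of $(y,x)$, so $x$ is a function of $y$.

\emph{Case 3: $h(\mu)>0$.} We use two theorems. First, a free system has free factors of arbitrarily small entropy \cite{ST}. Second, Austin's relative weak Pinsker theorem \cite[Theorem 15.1]{A1} states that if $X$ is ergodic and $Z$ is a free factor, then $X$ is relatively Bernoulli over a factor containing $Z$ whose relative entropy over $Z$ is arbitrarily small.

Apply the second theorem with $Z$ generated by $Y$ and a free factor of $X$ of small entropy. We get $X=X_1\times B_1$, where $B_1$ is Bernoulli, $X_1$ contains $Y$, and $h(X_1\mid Y)<h(\mu)$. So $B_1$ is nontrivial, and $Y\times B_1$ is free and ergodic.

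Since $X_1$ is a factor of $X$ containing $Y$, it can be generated equivariantly from $y$ and a label field. Hence $X$, which is generated by $x$ over $Y\times B_1$, is a relative factor of i.i.d.\ over $Y\times B_1$. By Case 1, $X\cong Y\times B_1\times B_2$ over $Y$, with $B_2$ Bernoulli.\qed

\section{Ising models in a random environment}

We need the relativized variational principle \cite{LW} in a form adapted to the tiles. Fix a letter of $A$, equal to $1$ when $A=\{-1,1\}$. Let $x^F$ agree with $x$ on $F$ and equal that letter elsewhere. Put
\[
 S_F\varphi(y,x)=\sum_{g\in F}\varphi(gy,gx^F),\qquad Z_F(\varphi,y)=\sum_{x\in A^F}e^{S_F\varphi(y,x)},
\]
and let $\pi^y_F=e^{S_F\varphi(y,\cdot)}/Z_F(\varphi,y)$. By dominated convergence,
\[
 \varepsilon_k=\E\int\sup_x|\varphi(y,x)-\varphi(y,x^{T_k})|\,d\nu\longrightarrow0.
\]
If $(y,x,\omega)$ is stationary and $\omega$ is independent of $y$, then (\ref{avg}) gives
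\begin{equation}\label{bdry}
 \Big|\,\E\,\frac{S_{T_k}\varphi(y,x)}{|T_k|}-\E\,\varphi(y,x)\Big|\le\varepsilon_k .
\end{equation}

\begin{proposition}\label{vp}
For every $\varphi\in\cC$,
\[
 \Big|P(\varphi)-\E\,\frac1{|T_k|}\int\log Z_{T_k}(\varphi,y)\,d\nu\Big|\le\varepsilon_k .
\]
\end{proposition}

\begin{proof}
For a law $p$ on $A^T$ we have $H(p)+\int S_T\varphi\,dp\le\log Z_T$, with equality for $p=\pi^y_T$. Take $p=\mu^y_T$ for a relative equilibrium measure $\mu$, and use (\ref{ent}) and (\ref{bdry}). This gives the upper bound on $P(\varphi)$. For the lower bound, sample $x$ on the tiles with the laws $\pi_T^y$, and use (\ref{tile}) and (\ref{bdry}).
\end{proof}

\emph{Proof of Theorem B(i).} We use the Gaussian decomposition of Bauerschmidt and Bodineau \cite{BB}. Fix $y$ and $F$, and let $M$ be the restriction of $J-cI$ to $F$, so that $0\le M\le\theta I$. Since $x_g^2=1$, the measure $\pi=\pi^y_F$ is proportional to $\exp(\frac12\langle x,Mx\rangle+\langle b',x\rangle)$ for some $b'\in\R^F$.

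Write $e^{\langle x,Mx\rangle/2}$ as a Gaussian integral. Then $\pi$ becomes a mixture of the product measures $\pi_z$ with external fields $b'+M^{1/2}z$. The mixing variable $z\in\R^F$ has density proportional to $e^{-\Theta}$, where
\[
 \Theta(z)=\frac{|z|^2}2-\sum_{g\in F}\log\cosh\,(b'+M^{1/2}z)_g,\qquad\nabla^2\Theta\ge(1-\theta)I .
\]

Let $w=\pm S_Ff(y,\cdot)$. Changing one spin changes $w$ by at most $\|f\|$. By the bounded differences inequality,
\[
 \log\pi_z(e^w)\le\pi_z(w)+\|f\|^2|F|/8 .
\]
The derivative of $\pi_z(w)$ with respect to each external field is at most $\|f\|/2$ in absolute value. So $z\mapsto\pi_z(w)$ is Lipschitz with constant $\ell=\frac12\|f\|\sqrt{\theta|F|}$. For a measure with $\nabla^2\Theta\ge(1-\theta)I$, a centred $\ell$-Lipschitz function has logarithmic exponential moment at most $\ell^2/(2(1-\theta))$ (see \cite{Led}). Therefore
\[
 \log\pi(e^w)\le\pi(w)+\frac{\|f\|^2|F|}{8(1-\theta)} .
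\]
Adding the inequalities for the two signs, we obtain
\[
 \log Z_F(\varphi+f,y)+\log Z_F(\varphi-f,y)-2\log Z_F(\varphi,y)\le\frac{\|f\|^2|F|}{4(1-\theta)} .
\]
Proposition \ref{vp} now gives the stated inequality, and Theorem A gives the rest.\qed

\medskip
\emph{Proof of Theorem B(ii).} Let $\sigma^\pm$ be the plus and minus states of the Ising ferromagnet at inverse temperature $\beta$, and let $p(\beta)$ be its pressure. We use the following known facts.
\begin{itemize}
\item Every invariant equilibrium measure of the ferromagnet is a mixture of $\sigma^+$ and $\sigma^-$ \cite{Bo,Ra}.
\item $m^*(\beta)>0$ if and only if $\beta>\beta_c$ (see \cite{ADS}).
\item $\sigma^+$ is obtained from the wired random-cluster measure by giving the sign $+$ to infinite clusters and independent fair signs to finite clusters. The origin lies in an infinite cluster with probability $m^*(\beta)$ \cite{Gr}.
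\item The wired random-cluster measure is a factor of i.i.d.\ \cite{HJL}.
\end{itemize}

We first prove uniqueness. Let $(J,x)$ have law $\mu'\in\cM(A)$. Choose $\xi$ uniformly among the two sign fields that produce $J$, independently of $x$ given $J$, and put $\tau_v=\xi_vx_v$. Then
\[
 h(\mu')+\int\varphi\,d\mu'=h(\tau\mid\xi)+\beta\sum_{i=1}^d\E\,\tau_0\tau_{e_i}\le p(\beta).
\]
The value $p(\beta)$ is attained by the law $\mu$ of $(J,\xi\tau)$, where $\tau$ has law $\sigma^+$ and is independent of $\xi$. If $\mu'$ attains it, then the law of $\tau$ is a mixture of $\sigma^\pm$ and $h(\tau\mid\xi)=h(\tau)$. By (\ref{ent}) the latter gives $h(\xi\mid\tau)=\log2$, so $\xi$ and $\tau$ are independent. Replacing $(\xi,\tau)$ by $(-\xi,-\tau)$ does not change $(J,x)$. Hence $\mu'=\mu$.

Next we show $\db(\mu,\cF)\le m^*/2$. In the random-cluster construction of $\tau$, resample the sites of infinite clusters as independent fair signs, and call the result $\tau'$. Then $\PP(\tau_0\ne\tau_0')=m^*/2$. The law of $(J,\xi\tau')$ lies in $\cF$, because on each finite cluster $\xi\tau'$ is uniform between $\xi$ and $-\xi$, and this pair is determined by $J$.

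Finally we show $\Delta(\varphi)\ge m^*$. The base is free, so there are tilings $\Pi_k$ as in Section 2 which are functions of $J$. Choose a root in each tile, equivariantly and measurably in $J$. Put $\xi^k_v=\xi_v\xi_{r(v)}$, where $r(v)$ is the root of the tile of $v$. Then $\xi^k$ is a function of $J$, and $\xi^k_v\xi^k_w=\xi_v\xi_w$ when $v$ and $w$ lie in the same tile.

Let $\mu_k^\pm$ be the law of $(J,\pm\xi^k\tau)$, where $\tau$ has law $\sigma^+$ and is independent of $J$. Both measures have relative entropy equal to the entropy of $\sigma^+$, and $\int\varphi\,d\mu_k^\pm\to\beta\sum_i\E\tau_0\tau_{e_i}$. So, for every $\delta>0$, both lie in $\cE_\delta$ when $k$ is large. The function $f=\frac12\xi_0^kx_0$ satisfies $\|f\|=1$ and $\int f\,d(\mu_k^+-\mu_k^-)=m^*$. By Propositions \ref{dual} and \ref{smul} and Theorem A(b),
\[
 m^*\le\Delta(\varphi)\le2\,\db(\mu,\cF)\le m^* .
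\]
The last assertion of the theorem follows from Theorem A(c).\qed

\section{Gaussian disorder}

The fibres are now continuous, so Theorem A does not apply. We keep the tiles and Proposition \ref{vp}, and use a transport inequality in place of differentiability. Passing from one scale of tiles to the next follows Shields \cite{Sh}. The gauge transformation is the classical one \cite{Ni}. Convexity of the conditional density of Gaussian disorder given the spins also appears, for a different purpose, in \cite{LR}.

\medskip
\emph{Proof of Theorem C.} Let $W\ni e$ be a finite set of coordinates that determines $\varphi_0$ and $v$. Below, $C$ denotes constants that depend only on $\varphi_0$, $v$ and $m$. The function $S_F\varphi$ depends only on $(y_F,x_F)$. Let $Q_F$ be the law under which $y_F$ is standard Gaussian and $x_F$ has conditional law $\pi_F^y$. Under $Q_F$, the conditional law $q_F(\cdot\mid x_F)$ of $y_F$ has density proportional to $e^{-\Theta_F}$, where
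\[
 \Theta_F(y)=\frac{|y|^2}2-S_F\varphi(y,x)+\log Z_F(\varphi,y).
\]
The second term is affine in $y$ and the third is convex, so $\nabla^2\Theta_F\ge I$. By Talagrand's inequality for such measures (see \cite[Chapter 9]{Vi}),
\begin{equation}\label{T2}
 \mathrm W_2\big(p,q_F(\cdot\mid x_F)\big)^2\le2D\big(p\,\|\,q_F(\cdot\mid x_F)\big)\qquad\text{for every law }p,
\end{equation}
where $\mathrm W_2$ is the quadratic transport distance. Also $|\nabla_{y_g}\Theta_F-y_g|\le2\sup|v|$. Integration by parts gives $\int\langle y_g,\nabla_{y_g}\Theta_F\rangle\,dq_F=m$, and so
\begin{equation}\label{mom}
 \int|y_g|\,dq_F\le C\qquad(g\in F).
\end{equation}

Suppose that a finite set $T'$ is partitioned into sets $T$. Let $\partial$ be the set of $g\in T'$ such that $Wg$ is not contained in the part containing $g$. Then $|S_{T'}\varphi-\sum_TS_T\varphi|\le C\sum_{g\in\partial}(1+|y_g|)$, uniformly in $x$. The same bound follows for $\log Z$, and hence for $\Theta$. Fix $x$, and put $q=q_{T'}(\cdot\mid x_{T'})$ and $p=\bigotimes_Tq_T(\cdot\mid x_T)$. By (\ref{mom}),
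\[
 D(p\|q)+D(q\|p)=\int\Big(\Theta_{T'}-\sum_T\Theta_T\Big)\,d(p-q)\le C|\partial| .
\]
Therefore, by (\ref{T2}),
\begin{equation}\label{step}
 \mathrm W_2(p,q)^2\le C|\partial| .
\end{equation}

Let $x$ have law $\lambda$. Pass to a subsequence of the tilings with $\PP(W\not\subset T_k)\le4^{-k}$. We construct fields $y^k$ whose conditional law given $(x,\omega)$ is $\bigotimes_{T\in\Pi_k}q_T(\cdot\mid x_T)$. Obtain $y^1$ by sampling on the tiles. To obtain $y^{k+1}$ from $y^k$, apply on each $T'\in\Pi_{k+1}$ the optimal transport map from $p$ to $q$. This map is unique by Brenier's theorem, so the construction is equivariant. By (\ref{avg}) and (\ref{step}),
\[
 \E|y^{k+1}_e-y^k_e|^2\le C\,\PP(W\not\subset T_k)\le C4^{-k}.
\]
So $y^k$ converges coordinatewise, almost surely and in $L^2$, to an equivariant function $y^\infty$ of $x$ and the labels.

We claim that $(y^\infty,x)$ has law $\mu$. Let $\mu_T$ be the law of $(y_T,x_T)$ under $\mu$. By (\ref{ent}),
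\begin{align*}
 D(\mu_T\|Q_T)&=\int\log Z_T\,d\nu-H_\mu(x_T\mid y_T)-\int S_T\varphi\,d\mu\\
 &\le\int\log Z_T\,d\nu-|T|h(\mu)-\int S_T\varphi\,d\mu .
\end{align*}
Since $\mu$ is a relative equilibrium measure, Proposition \ref{vp} and (\ref{bdry}) give
\begin{equation}\label{near}
 \E\,\frac{D(\mu_{T_k}\|Q_{T_k})}{|T_k|}\le2\varepsilon_k .
\end{equation}
By the chain rule and (\ref{T2}), given $\omega$ and a tile $T\in\Pi_k$, we can couple $(y^k_T,x_T)$ with $\mu_T$ so that the spins agree and the mean square distance between the fields is at most $2D(\mu_T\|Q_T)$.

Let $f$ be bounded, Lipschitz in $y$, and determined by the coordinates in a finite set $E$. Use (\ref{avg}) to average $f$ over $g\in T_k$, and treat separately the $g$ with $Eg\not\subset T_k$. By (\ref{near}) and the Cauchy--Schwarz inequality,
\[
 \Big|\E f(y^k,x)-\int f\,d\mu\Big|\le C_f\big(\PP(E\not\subset T_k)+\sqrt{\varepsilon_k}\,\big)\longrightarrow0 .
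\]
This proves the claim, and with it the first part of the theorem.

Now consider the Edwards--Anderson model. Let $(s_g)$ be signs equal to $1$ outside $F$. The gauge transformation
\[
 x_g\mapsto s_gx_g,\qquad y_{g,i}\mapsto s_gs_{g+e_i}\,y_{g,i}
\]
preserves $Q_F$. So under $Q_F$ the spins have the uniform law $\upsilon_F$, and they are independent of the products $y_{g,i}x^F_gx^F_{g+e_i}$.

Shearer's inequality gives, for finite sets $E\ni e$ and $T$,
\[
 \#\{g\in T:Eg\subset T\}\,D(\lambda_E\|\upsilon_E)\le|E|\,D(\lambda_T\|\upsilon_T)\le|E|\,D(\mu_T\|Q_T).
\]
Take $T=T_k$, divide by $|T_k|$, and use (\ref{avg}) and (\ref{near}). We get $\lambda_E=\upsilon_E$, so $\lambda$ is i.i.d.

For each $k$, the field $y^k_{g,i}x^T_gx^T_{g+e_i}$, where $T\in\Pi_k$ is the tile of $g$, is independent of $x$. Hence so is its limit $\tilde y_{g,i}=y^\infty_{g,i}x_gx_{g+e_i}$. The field $\tilde y$ is a factor of the i.i.d.\ field $(x,u)$, and it is free because $|\tilde y_{g,i}|=|y^\infty_{g,i}|$. A free factor of a Bernoulli shift is Bernoulli \cite{OW2}. Thus $(y,x)\mapsto(\tilde y,x)$ is an isomorphism from $\mu$ to the product of a Bernoulli system and $\lambda$.\qed

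\end{document}
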